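# Dimension reduction for dipolar condensates: the optimal rate in the energy space and the threshold for strong interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Ben Abdallah and Cai reduced the strongly confined dipolar Gross–Pitaevskii equation to one or two dimensions with error $O(\varepsilon)$, for weak interactions in the stable regime. For the same data we prove that their nonlocal models have the optimal error $O(\varepsilon^2)$, without the stability assumption. We then treat interactions so strong that the mean-field energy diverges. At fixed interaction strength we justify the quasi-2D model, both for fixed data and for clouds of Thomas–Fermi size, as long as the limiting Euler flow is smooth. For adiabatically prepared data we find the exact order of the error, and hence the threshold at which the reduction fails.

## 1. Setting and known results

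Write $\mathbb R^3=\mathbb R^d_x\times\mathbb R^\ell_z$ with $d\in\{1,2\}$. The symbols $\nabla,\Delta,\operatorname{div}$ act on $x$ only. The $L^2$ norm is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is linear in its first argument. Consider
$$i\partial_t\Psi=\Big(H-\tfrac12\Delta_z+\frac{|z|^2}{2\varepsilon^4}\Big)\Psi+g\varepsilon^\ell\big(\beta|\Psi|^2+\lambda U_{\rm dip}*|\Psi|^2\big)\Psi,\qquad H=-\tfrac12\Delta+V(x).$$
The *weak interaction regime* is $g=1$. *Fixed interaction strength* is $g=\varepsilon^{-\ell}$. For a unit dipole axis $\mathbf n$, the interaction has symbol
$$k(\xi,\zeta)=\beta-\lambda+3\lambda\frac{(\mathbf n\cdot(\xi,\zeta))^2}{|\xi|^2+|\zeta|^2}.$$

Let $\Lambda=\frac12(-\Delta_z+|z|^2-\ell)$. Its spectrum is $\{0,1,2,\dots\}$ and its ground state is $\chi=\pi^{-\ell/4}e^{-|z|^2/2}$. Let $Q$ be the projection onto $\chi^\perp$ in $L^2_z$. Let $K_\gamma$ be the Fourier multiplier with symbol $k(\gamma\xi,\zeta)$, and put $M_\gamma f=\int\chi^2K_\gamma(f\chi^2)\,dz$. Rescaling $z$ and removing a phase gives
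$$i\partial_t\psi=(H+\varepsilon^{-2}\Lambda)\psi+gK_\varepsilon(|\psi|^2)\psi. \tag{1}$$
Its projection onto $\chi$ is the quasi-2D equation I, or the quasi-1D equation, of [1]:
$$i\partial_t\phi=H\phi+gM_\varepsilon(|\phi|^2)\phi. \tag{2}$$

The symbol of $M_\gamma$ is $m(\gamma\xi)$, where $m(\xi)=(2\pi)^{-\ell}\int k(\xi,\zeta)e^{-|\zeta|^2/2}d\zeta$. Put $\kappa=m(0)$. We use three elementary facts:
$$|\partial_\xi^\alpha[k(\gamma\xi,\zeta)]|+|\partial_\xi^\alpha[m(\gamma\xi)]|\le C_\alpha|\xi|^{-|\alpha|},\qquad |m(\xi)-\kappa|\le C|\xi|, \tag{3}$$
$$\kappa\ne0\ \Longrightarrow\ \theta:=Q\big(\chi K_0(\chi^2)\big)\ne0. \tag{4}$$
The first follows from homogeneity. The second holds because the part of $k(\xi,\zeta)-k(0,\zeta)$ that is even in $\zeta$ is $O(|\xi|^2/(|\xi|^2+\zeta_1^2))$. For the third, $\theta=0$ would force the $L^2$ function $K_0(\chi^2)$ to equal the constant $\kappa$.

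**Known results.** Let $X=\{f\in H^1:\sqrt Vf\in L^2\}$.

* For $g=1$, $\phi_0\in X$ and $-\beta/2\le\lambda\le\beta$, Bao, Ben Abdallah and Cai [1, Theorems 5.1 and 5.5] proved $\|\psi-\phi^0\chi\|\le C_T\varepsilon$ on $[0,T]$. Here $\psi(0)=\phi_0\chi$ and
$$i\partial_t\phi^0=H\phi^0+\kappa|\phi^0|^2\phi^0,\qquad\phi^0(0)=\phi_0. \tag{5}$$
This built on [4, 6].
* Averaging gives an error $O(\varepsilon^2)$ for smoother data; see [5] for $\lambda=0$. Bao, Le Treust and Méhats [3] obtained this rate for the dipolar equation with either sign of the interactions. They need harmonic $V$, data with five derivatives and five moments, and a sufficiently short time interval.
* The case of fixed interaction strength is posed as an open problem in [2, 3]. Those papers treat it for clouds of radius $g^{1/d}$, which are so dilute that the mean-field energy $g|\psi|^2$ stays bounded. They do not cover fixed data, or the Thomas–Fermi radius $g^{1/(d+2)}$, which is the size of the trapped ground state. The latter is the "more singular regime" set aside in [2, Remark 1.1].

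I know of no stronger results on these questions.

## 2. New results

Let $C_b=\inf\|\nabla f\|^2\|f\|^2/\|f\|_{L^4}^4$ over $0\ne f\in H^1(\mathbb R^2)$.

**Theorem 1 (weak interactions).** Let $g=1$, let $\beta,\lambda\in\mathbb R$ be arbitrary, and let $\phi_0\in X$. As in [1], let $V\ge0$ be smooth with bounded derivatives of all orders $\ge2$. Let $I=[0,T]$ be any interval on which (5) has a solution in $C(I;X)$. If $d=2$, $V=0$ and $\kappa\|\phi_0\|^2>-C_b$, one may also take $I=[0,\infty)$.

For small $\varepsilon$, the energy-space solutions of (1) and (2) with data $\phi_0\chi$ and $\phi_0$ exist on $I$, and
$$\sup_I\|\psi-\phi\chi\|\le C\varepsilon^2,\qquad \sup_I\|\psi-\phi^0\chi\|\le C\varepsilon.$$
If $\kappa\ne0$ and $\phi_0\ne0$, then $\sup_I\|Q\psi\|\ge c\varepsilon^2$. So no approximation of the form $f(t,x)\chi(z)$ has a better rate.

Now let $g\to\infty$, let $V$ be a nonnegative quadratic form, and consider a cloud of radius $R$. Set
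$$h=g^{-1/2}R^{d/2-1},\qquad\delta=g\varepsilon^2R^{-d},\qquad t_0=hR^2,\qquad W=t_0^2V,\qquad\gamma=\varepsilon/R=h\sqrt\delta.$$
Thus $\delta$ is the ratio of the mean-field energy to the transverse gap. Measure $x$ in units of $R$ and $t$ in units of $t_0$, preserving $L^2$ norms. Equations (1) and (2) become
$$ih\partial_t\psi=\big(-\tfrac{h^2}2\Delta+W+\delta^{-1}\Lambda\big)\psi+K_\gamma(|\psi|^2)\psi, \tag{6}$$
$$ih\partial_t\phi=\big(-\tfrac{h^2}2\Delta+W\big)\phi+M_\gamma(|\phi|^2)\phi,\qquad\phi(0)=a_0. \tag{7}$$
The limiting Euler system is
$$\partial_tb+v\cdot\nabla b+\tfrac12b\operatorname{div}v=0,\qquad\partial_tv+v\cdot\nabla v+\nabla(W+\kappa|b|^2)=0,\qquad(b,v)(0)=(a_0,0). \tag{8}$$
Call $T$ *regular for $W$* if (8) has a solution on $[0,T]$ with $v=B(t)x+y$, where
$$\dot B+B^2+\nabla^2W=0,\qquad B(0)=0,$$
and $(b,y)\in C([0,T];H^s)$ for all $s$. For $\kappa>0$ and Schwartz $a_0$, every small $T$ is regular (see the proof of Lemma 6).

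**Theorem 2 (strong interactions).** Let $-\beta/2<\lambda<\beta$ and let $a_0\ne0$ be a Schwartz function. Let $T>0$ be regular for a nonnegative quadratic form $W_0$. There are $c,C>0$ such that the following holds for $0<h,\delta\le c$ and all nonnegative quadratic forms $W$ with $|\nabla^2(W-W_0)|\le c$. For the solutions of (6) and (7), put
$$\mathsf e=\sup_{[0,T]}\|\psi-\phi\chi\|,\qquad\mathsf d=\sup_{[0,T]}\big\||\psi|^2-|\phi\chi|^2\big\|.$$

(i) For the *factorized* data $\psi(0)=a_0\chi$ used in [1],
$$\mathsf d\le C\sqrt\delta,\qquad\mathsf e\le C\,\frac{\sqrt\delta}{h}\,(\sqrt\delta+h)^{1/7}.$$

(ii) For the *adiabatic* data $\psi(0)=a_0\big[\chi-\delta\Lambda^{-1}Q\big(\chi K_\gamma(|a_0|^2\chi^2)\big)\big]$,
$$\mathsf d\le C\delta,\qquad c\min(1,\delta/h)\le\mathsf e\le C\min(1,\delta/h).$$

The adiabatic data include the first-order deformation of the transverse ground state by the mean field. They differ from the factorized data by $O(\delta)$.

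**Consequences.** At fixed interaction strength, Theorem 2 gives the following wave-function errors. Times are in the units of (1).

| Case | $R$ | $h$ | $\delta$ | Time interval | Factorized data | Adiabatic data |
|---|---|---|---|---|---|---|
| $d=2$, fixed data | $1$ | $\varepsilon^{1/2}$ | $\varepsilon$ | $[0,T\sqrt\varepsilon]$ | $O(\varepsilon^{1/14})$ | $\asymp\varepsilon^{1/2}$ |
| $d=2$, Thomas–Fermi | $\varepsilon^{-1/4}$ | $\varepsilon^{1/2}$ | $\varepsilon^{3/2}$ | $[0,T]$ | $O(\varepsilon^{9/28})$ | $\asymp\varepsilon$ |
| $d=1$, Thomas–Fermi | $\varepsilon^{-2/3}$ | $\varepsilon^{4/3}$ | $\varepsilon^{2/3}$ | $[0,T]$ | no claim | $\asymp1$ |

In the first row, $\sqrt\varepsilon$ is the time scale on which the density changes by order one. In the last row the rescaled densities converge for both kinds of data, but for adiabatic data the wave functions do not.

More generally, take $R=1$, $g\to\infty$ and $g\varepsilon^2\to0$, in either dimension. For adiabatic data the error on $[0,Tg^{-1/2}]$ tends to zero **if and only if $g=o(\varepsilon^{-4/3})$**. For factorized data it tends to zero whenever $g=o(\varepsilon^{-16/15})$.

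I do not claim that the exponent $1/7$ is optimal. Theorem 2 says nothing after the breakdown of (8).

**Credit for the methods.** Section 3 uses a normal form in the spirit of Shatah [7]. Section 4 adapts Grenier's method [8], with the potential handled as by Carles [9]. The functional of Section 5 is related to the modulated energies in [10]. The obstruction in Section 7 is the quintic correction derived formally in the physics literature [11].

## 3. Proof of Theorem 1

Let $\mathcal Z$ be the domain of $\Lambda$, with norm $\|(1+\Lambda)f\|\simeq\|f\|_{H^2}+\||z|^2f\|$. Since $\ell\le2$, we have $\mathcal Z\subset L^1\cap L^\infty$ and $\|Ff\|_{\mathcal Z}\lesssim\|F\|_{H^2}\|f\|_{\mathcal Z}$.

In this section functions of $(t,x)$ take values in $\mathbb C$ or $\mathcal Z$. We write $\|\cdot\|_p$ for the norm of $L^p(I\times\mathbb R^d)$, and $Y=C_b(I;L^2_x)\cap L^4_{t,x}$. Put $L=i\partial_t-H$ and $\omega=\sqrt{1+V}$. Since $V\ge0$ has bounded Hessian, $|\nabla V|\lesssim\omega$, and $\nabla\omega,\Delta\omega$ are bounded.

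The kernel of $e^{-itH}$ is $O(|t|^{-d/2})$ for small $t$, and for all $t$ if $V=0$ [12]. The group $e^{-it\Lambda/\varepsilon^2}$ is unitary on $\mathcal Z$. So the Strichartz estimate
$$\|f\|_Y\lesssim\|f(0)\|_{L^2_x}+\|F_1\|_{4/3}+\|F_2\|_{L^1_tL^2_x}\quad\text{if }(L-\varepsilon^{-2}\Lambda)f=F_1+F_2 \tag{9}$$
holds uniformly in $\varepsilon$. It also holds for scalar functions and $L-E$, uniformly in $E\in\mathbb R$. For $d=1$ we use the pair $(8,4)$ and Hölder's inequality on the bounded interval $I$.

By Plancherel's theorem, $K_\varepsilon$ is uniformly bounded on $L^2_xH^2_z$. Hence
$$\|K_\varepsilon(\bar f_1f_2)f_3\|_{4/3}\lesssim\|f_1\|_4\|f_2\|_4\|f_3\|_4. \tag{10}$$
For scalar functions, (10) holds for any Fourier multiplier $P$, with constant $\|P\|$, the supremum of its symbol. We also have
$$\|P(\bar f_1f_2)f_3\|_Y\lesssim\|P\|\prod_j\|(f_j,\nabla f_j)\|_Y. \tag{11}$$
Indeed, $\|\hat f\|_{L^{16/15}}\lesssim\|f\|_{H^1}$ for $d\le2$. The Young and Hausdorff–Young inequalities then bound $P(\bar f_1f_2)$ in $L^\infty_tL^8_x$. Sobolev's inequality bounds $f_3$ in $L^\infty_tL_x^{8/3}\cap L^4_tL^8_x$.

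**Lemma 3.** Suppose $f_1\in Y$ solves (1), (2) or (5), with $g=1$, up to a source $F$, and $\|f_1\|_4\le C_0$. If $\|F\|_{4/3}$ is small enough, the exact solution $f$ with the same data exists on $I$, and
$$\|f-f_1\|_Y\le C\|F\|_{4/3},\qquad\|(\nabla f,\omega f)\|_Y\le C\|(\nabla f,\omega f)(0)\|_{L^2_x}.$$
The constants depend on $C_0$ but not on $\varepsilon$.

*Proof.* This is the usual perturbation argument. Split $I$ into boundedly many intervals on which $\|f_1\|_4\le\tau$, with $\tau$ small. On each, (9) and (10) show that the Duhamel map for $f-f_1$ is a contraction on a small ball of $Y$. Its fixed point is bounded by a constant times the initial difference plus $\|F\|_{4/3}$. Iterating gives the first bound.

For the second, apply $\nabla$ and $\omega$ to the equation. By (10), the nonlinear terms cost $C\tau^2\|(\nabla f,\omega f)\|_Y$. The commutators $(\nabla V)f$ and $\nabla\omega\cdot\nabla f+\frac12(\Delta\omega)f$ vanish if $V=0$. Otherwise $I$ is bounded, and they are absorbed in $L^1_tL^2_x$ by taking the intervals short. ∎

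The next lemma gains the full transverse gap with only one derivative.

**Lemma 4.** Let $\|\varphi\|_*=\|(\nabla\varphi,\omega\varphi)\|_Y+\|L\varphi\|_4$ be finite, and let $E\ge1$. The solution of $(L-E)\rho=\varphi P(|\varphi|^2)$, $\rho(0)=0$, satisfies
$$\|\rho\|_Y\lesssim E^{-1}\|P\|\,\|\varphi\|_*^3.$$

*Proof.* Mollifying and cutting off in $x$ gives approximations of $\varphi$ that converge in $L^4$ and have $*$-norm $\lesssim\|\varphi\|_*$. By (9) and (10), we may therefore assume that $\varphi$ is smooth and compactly supported in $x$.

Put $\vartheta=(\Delta-E)^{-1}\varphi$. The resolvent kernel $\mathcal G_E$ satisfies $\int(1+|x|^2)|\mathcal G_E|\lesssim E^{-1}$. Also $|V(x)-V(x')|\lesssim\omega(x')(1+|x-x'|^2)$. Hence $\|[V,(\Delta-E)^{-1}]\varphi\|_4\lesssim E^{-1}\|\omega\varphi\|_4$, and
$$\|(\vartheta,\nabla\vartheta)\|_Y+\|L\vartheta\|_4\lesssim E^{-1}\|\varphi\|_*.$$
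In the following identity the terms containing $V$ cancel:
$$(i\partial_t+\tfrac12\Delta)(\bar\vartheta\varphi)=\bar\vartheta L\varphi-\varphi\overline{L\vartheta}+\nabla\bar\vartheta\cdot\nabla\varphi+\varphi\Delta\bar\vartheta.$$
Therefore $\mathcal B=\varphi P(\bar\vartheta\varphi)$ satisfies $(L-E)\mathcal B=\varphi P(|\varphi|^2)+\mathcal R$, where
$$\mathcal R=(L\varphi)P(\bar\vartheta\varphi)+\nabla\varphi\cdot P\nabla(\bar\vartheta\varphi)+\varphi P\big(\bar\vartheta L\varphi-\varphi\overline{L\vartheta}+\nabla\bar\vartheta\cdot\nabla\varphi\big).$$
By (10) and (11), $\|\mathcal R\|_{4/3}+\|\mathcal B\|_Y\lesssim E^{-1}\|P\|\|\varphi\|_*^3$. Apply (9) to $\rho-\mathcal B$. ∎

*Proof of Theorem 1.* We have $\|\phi^0\|_4<\infty$. For bounded $I$ this is Sobolev's inequality. For $I=[0,\infty)$ it is Dodson's theorem [13]: solutions of the 2D cubic equation are global and lie in $L^4_{t,x}$, in the defocusing case and below the ground-state mass in the focusing case. Lemma 3 now gives $\nabla\phi^0\in Y$.

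By (3),
$$\|\phi^0(M_\varepsilon-\kappa)|\phi^0|^2\|_{4/3}\lesssim\varepsilon\|\nabla\phi^0\|_4\|\phi^0\|_4^2.$$
By Lemma 3, $\phi$ exists on $I$ and $\|\phi-\phi^0\|_Y\lesssim\varepsilon$. Lemma 3 and (11) also give $\|\phi\|_*\lesssim1$.

Let $\chi_0=\chi,\chi_1,\dots$ be the Hermite basis, with $\Lambda\chi_j=e_j\chi_j$. Write $\mathcal N(f)=K_\varepsilon(|f|^2)f$. Then
$$\mathcal N(\phi\chi)=\sum_{j\ge0}\chi_j\,\phi\,m_j(-i\varepsilon\nabla)|\phi|^2,\qquad m_j(\xi)=\big\langle\chi\,k(\xi,-i\nabla_z)(\chi^2),\chi_j\big\rangle,\qquad m_0=m.$$
The functions $k(\xi,-i\nabla_z)(\chi^2)$ are bounded in every $H^s_z$, uniformly in $\xi$. Their products with $\chi$ are thus bounded in the Schwartz space, so $\sum_j\sup|m_j|<\infty$.

For $j\ge1$, let $\rho_j$ be given by Lemma 4 with $\varphi=\phi$, $E=e_j/\varepsilon^2$ and $P=m_j(-i\varepsilon\nabla)$. Then $\rho=\sum_{j\ge1}\rho_j\chi_j$ satisfies
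$$\|\rho\|_Y\lesssim\varepsilon^2\sum_{j\ge1}\frac{1+e_j}{e_j}\sup|m_j|\lesssim\varepsilon^2,\qquad(L-\varepsilon^{-2}\Lambda)(\phi\chi+\rho)=\mathcal N(\phi\chi).$$
By (10), $\phi\chi+\rho$ solves (1) up to a source of size $O(\varepsilon^2)$ in $L^{4/3}$. Lemma 3 gives a solution $\psi$ on $I$ with $\|\psi-\phi\chi\|_Y\lesssim\varepsilon^2$ and $\nabla\psi,\omega\psi\in Y$. It is continuous in the 3D energy space, so it is the unique energy solution. Both upper bounds follow.

For the lower bound, (4) provides $j\ge1$ with $m_j(0)\ne0$. Let $\psi_j=\int\psi\chi_j\,dz$. Since $\psi\to\phi^0\chi$ in $Y$, and $m_j$ is bounded and continuous at $0$,
$$e_j\varepsilon^{-2}\psi_j=L\psi_j-\int\mathcal N(\psi)\chi_j\,dz\longrightarrow-m_j(0)|\phi^0|^2\phi^0\ne0$$
in distributions. Hence $\liminf_{\varepsilon\to0}\varepsilon^{-2}\sup_I\|\psi_j\|>0$. ∎

## 4. The reduced flow for strong interactions

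From now on we assume the hypotheses of Theorem 2 and write $K=K_\gamma$, $M=M_\gamma$. Both symbols lie between two positive constants. All implicit constants are independent of $h,\delta,W$ and of $t\in[0,T]$.

The solution of (6) is global and conserves mass [1, 6]. Both kinds of data are Schwartz functions, and the usual persistence of regularity keeps $\psi$ in that class. We use this only to justify integrations by parts.

**Lemma 5.** Let $P$ be $K$ or $M^{-1}$, and let $Z=Bx+Z_1(x)$ be a real vector field, with $B$ a matrix. For real $f$,
$$|\langle Pf,Z\cdot\nabla f\rangle|\lesssim(|B|+\|Z_1\|_{H^3})\|f\|^2.$$

*Proof.* We have $2\langle Pf,Z\cdot\nabla f\rangle=\langle[P,Z\cdot\nabla]f,f\rangle-\langle Pf,f\operatorname{div}Z\rangle$. By (3), $[P,Bx\cdot\nabla]$ is a multiplier of norm $O(|B|)$. Also by (3), the symbol $\mathsf p$ of $P$ satisfies
$$|\mathsf p(\xi,\zeta)-\mathsf p(\xi',\zeta)|\,|\xi'|\lesssim|\xi-\xi'|,$$
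as one sees by treating $|\xi-\xi'|\le|\xi'|/2$ and its complement separately. Young's inequality bounds $[P,Z_1\cdot\nabla]$ by $C\||\xi|\hat Z_1\|_{L^1}\lesssim\|Z_1\|_{H^3}$. ∎

For a velocity field $v$, put $D=\partial_t+v\cdot\nabla$ and $\mathcal T=D+\frac12\operatorname{div}v$.

**Lemma 6.** On $[0,T]$ we have $\phi=be^{iS/h}$, where $S$ is real, $S(0)=0$, $v=\nabla S=Bx+y$, and
$$\mathcal Tb=\tfrac{ih}2\Delta b,\qquad\partial_tS+\tfrac12|v|^2+W+M|b|^2=0. \tag{12}$$
The matrix $B$ is uniformly bounded, and $(b,y)$ is uniformly bounded in every $H^s$.

*Proof.* For $W$ near $W_0$, the Riccati equation for $B$ is solvable on $[0,T]$. We solve
$$Db+\tfrac12b\operatorname{div}y-\tfrac{ih}2\Delta b=-\tfrac12b\operatorname{tr}B,\qquad Dy+2M\operatorname{Re}(\bar b\nabla b)=-By, \tag{13}$$
with data $(a_0,0)$. The linear change of variables given by the flow of $Bx$ removes the unbounded coefficient.

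For $h=\gamma=0$, the result is a standard symmetrizable hyperbolic system whose coefficients depend continuously on $W$ [14]. Hence small times are regular. Moreover $T$ remains regular for $W$ near $W_0$, with uniform bounds on the Euler solution $(b^0,y^0)$.

For general $h,\gamma$, suppose that
$$Df+\tfrac12b\operatorname{div}Z-\tfrac{ih}2\Delta f=F_1,\qquad DZ+2M\operatorname{Re}(\bar b\nabla f)=F_2.$$
Differentiate $\mathfrak n=\|f\|^2+\frac14\langle M^{-1}Z,Z\rangle$. The term $i\Delta$ is skew-adjoint. The coupling terms add up to $\int\operatorname{Re}(f\nabla\bar b)\cdot Z$. Lemma 5 controls the transport of $Z$. Thus
$$\mathfrak n'\lesssim(1+\|(b,y)\|_{H^3})\mathfrak n+\|(F_1,F_2)\|\sqrt{\mathfrak n}. \tag{14}$$
For $(f,Z)=\partial^\alpha(b,y)$ with $|\alpha|\le s$, Moser's inequalities give $\|(F_1,F_2)\|\le C_s(1+\|(b,y)\|_{H^3})\|(b,y)\|_{H^s}$. Friedrichs' scheme therefore gives a local solution. It continues, with uniform bounds in every $H^s$, as long as its $H^3$ norm is bounded.

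Now take $(f,Z)=(b-b^0,y-y^0)$. While $\|(f,Z)\|_{H^3}\le1$, (3) gives $\|(F_1,F_2)\|\lesssim\|(f,Z)\|+h+\gamma$. By (14), $\|(f,Z)\|\lesssim h+\gamma$. Interpolation with the $H^4$ bound gives $\|(f,Z)\|_{H^3}\lesssim(h+\gamma)^{1/4}$. By continuity, the solution reaches $T$.

Finally, $v$ stays curl-free, so the function $S$ defined by (12) has gradient $v$. Then $be^{iS/h}$ solves (7), and equals $\phi$ by uniqueness. The linear equation for $b$ keeps $b$ in the Schwartz class. ∎

Call a bounded real function $\Gamma(x,z)$ *centred* if $\int\Gamma\chi^2dz=0$ for all $x$. For real $f(x)$, the function
$$\Omega[f]=K(f\chi^2)-Mf$$
is centred, and $\|\Omega[f]\|_{L^\infty}\lesssim\|\hat f\|_{L^1}\lesssim\|f\|_{H^2}$. Define
$$\Omega=\Omega[|b|^2],\qquad\eta=\Lambda^{-1}(\Omega\chi),\qquad G=\int\eta\,\Lambda\eta\,dz.$$

Let $D_0=\partial_t+Bx\cdot\nabla$. By (13), $D_0y$, $D_0b$ and $D_0^2b$ are bounded in every $H^s$. By (3), the single and double commutators of $D_0$ with $K$ and $M$ are bounded multipliers. Since $D=D_0+y\cdot\nabla$, we get the following uniform bounds for $j\le2$ and all $s$:
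$$D^jM|b|^2\in H^s_x,\qquad D^j\Omega\in W^{s,\infty}(\mathbb R^3),\qquad D^j\eta\in H^s_x\mathcal Z,\qquad G,\,DG\in L^2\cap L^\infty. \tag{15}$$
The functions $D\Omega$ and $\nabla\Omega$ are centred.

## 5. The modulated energy

Write $\psi=Ae^{iS/h}$ and $a=b\chi$, and set
$$A=u\chi+r,\quad r=QA,\quad p=u-b,\quad w=A-a=p\chi+r,\quad q=|A|^2-|a|^2.$$
Then $\mathsf e=\sup\|w\|$ and $\mathsf d=\sup\|q\|$. Conservation of mass bounds $\|A\|$ and $\|w\|$. For centred $\Gamma$,
$$\int\Gamma q=\int\Gamma|A|^2=2\operatorname{Re}\langle r,u\Gamma\chi\rangle+\int\Gamma|r|^2=O(\|\Gamma\|_{L^\infty}\|r\|). \tag{16}$$

Put $\mathcal L=ih\mathcal T+\frac{h^2}2\Delta$ and $U=Kq+\Omega$. Equations (6) and (12) give
$$\mathcal La=0,\qquad\mathcal Lw=\mathcal LA=\delta^{-1}\Lambda r+UA. \tag{17}$$
We have $\frac d{dt}\langle f_1,f_2\rangle=\langle\mathcal Tf_1,f_2\rangle+\langle f_1,\mathcal Tf_2\rangle$, and hence
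$$ih\tfrac d{dt}\langle f_1,f_2\rangle=\langle\mathcal Lf_1,f_2\rangle-\langle f_1,\mathcal Lf_2\rangle. \tag{18}$$
In particular, since $U$ is real,
$$\tfrac h2\tfrac d{dt}\|w\|^2=\operatorname{Im}\langle aKq,w\rangle+\operatorname{Im}\langle b\Lambda\eta,r\rangle. \tag{19}$$
Define
$$\mathcal E=\tfrac{h^2}2\|\nabla w\|^2+\delta^{-1}\langle\Lambda r,r\rangle+\tfrac12\langle Kq,q\rangle+\int\Omega q,\qquad\mathcal J=h^2\|w\|^2+h^2\|\nabla w\|^2+\|q\|^2.$$

**Proposition 7.** We have
$$\mathcal E'=\int q\,D\Omega+2\operatorname{Re}\langle r,(\mathcal Tb)\Lambda\eta\rangle+O(\mathcal J). \tag{20}$$
For both kinds of data,
$$\mathcal J\lesssim\delta,\qquad\|r\|\lesssim\delta,\qquad\|A\|_{L^4}\lesssim1. \tag{21}$$

*Proof.* Let $\mathcal H=-\frac{h^2}2\Delta+\delta^{-1}\Lambda$. The operator $\Lambda$ commutes with $\mathcal T$, and $[\partial_j,\mathcal T]=\partial_jv\cdot\nabla+\frac12\partial_j\operatorname{div}v$ has bounded coefficients. So
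$$\tfrac d{dt}\langle\mathcal Hw,w\rangle=2\operatorname{Re}\langle\mathcal Hw,\mathcal Tw\rangle+O(\mathcal J).$$
Next, $\partial_tq+\operatorname{div}(vq)=2\operatorname{Re}(\bar A\,\mathcal Tw+\bar w\,\mathcal Ta)$. Therefore
$$\tfrac d{dt}\Big(\tfrac12\langle Kq,q\rangle+\int\Omega q\Big)=2\operatorname{Re}\langle UA,\mathcal Tw\rangle+2\operatorname{Re}\langle w,U\mathcal Ta\rangle-\langle Kq,\operatorname{div}(vq)\rangle+\int q\,D\Omega.$$
Add the two identities. The terms with $\mathcal Tw$ cancel, because $\mathcal Hw+UA=ih\mathcal Tw$. The term with $\operatorname{div}(vq)$ is $O(\|q\|^2)$ by Lemma 5. Since $\mathcal Ta=\frac{ih}2\chi\Delta b$, we have $|\langle w,(Kq)\mathcal Ta\rangle|\lesssim h\|w\|\|q\|$. Finally $\langle w,\Omega\mathcal Ta\rangle=\langle r,(\mathcal Tb)\Lambda\eta\rangle$. This proves (20).

By (16), $|\int\Omega q|\le\frac1{2\delta}\|r\|^2+C\delta$. So for large $C_1$,
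$$\mathcal F:=\mathcal E+h^2\|w\|^2+C_1\delta\gtrsim\mathcal J+\delta^{-1}\|r\|^2+\delta.$$
By (16), (19) and (20), $\mathcal F'\lesssim\mathcal J+\|r\|\lesssim\mathcal F$. The initial value $w(0)$ is $0$ or $-\delta a_0\eta(0)$, so $\mathcal J(0)\lesssim\delta^2$ and $\mathcal F(0)\lesssim\delta$. Gronwall's lemma gives the first two bounds in (21). The third follows from $|A|^2=|a|^2+q$. ∎

We also need the integrated densities and current,
$$\sigma=|u|^2-|b|^2,\qquad\nu=\int q\,dz,\qquad\mu=h\int\operatorname{Im}(\bar A\nabla A-\bar a\nabla a)\,dz.$$
They satisfy
$$\|\sigma\|_{L^1+L^2}+\|\nu\|_{L^1+L^2}\lesssim\|q\|+\delta,\qquad h\|\nu\|+\|\mu\|_{L^1}\lesssim\sqrt{\mathcal J}. \tag{22}$$
For the first bound, integrate $q=\sigma\chi^2+2\chi\operatorname{Re}(\bar ur)+|r|^2$ in $z$, against $\chi^2$ and against $1$. For $\|\nu\|$, write $\nu=2\operatorname{Re}(\bar bp)+f^2$ with $f=\|w\|_{L^2_z}$, and use $\|f\|_{L^4}^2\lesssim\|f\|\|f\|_{H^1}$. For $\mu$, use $\bar A\nabla A-\bar a\nabla a=\bar A\nabla w+\bar w\nabla a$.

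By (17), for test functions $\Theta(t,x)$ we have the continuity equation
$$\tfrac d{dt}\int\nu\Theta=\int(\nu\,D\Theta+\mu\cdot\nabla\Theta). \tag{23}$$

## 6. Factorized data: proof of Theorem 2(i)

Proposition 7 gives $\mathsf d\lesssim\sqrt\delta$ and $\mathsf e\lesssim\sqrt\delta/h$. For fixed data and fixed interaction strength in dimension two, the second bound is only $O(1)$. We improve it by showing that $\nu$ is much smaller in a negative Sobolev norm. Put $\tau=\sqrt\delta+h$.

For real $f(x)$,
$$\langle Kq,f\chi^2\rangle=\int\nu\,Mf+\int q\,\Omega[f]=\kappa\int\nu f+O(\delta\|f\|_{H^2}). \tag{24}$$
Here we used (16), (21), (3) and $\gamma\|\nu\|\lesssim\gamma\sqrt\delta/h=\delta$.

**Lemma 8.** For $t_1\in[0,T]$ and complex $\Xi_1\in\bigcap_sH^s(\mathbb R^d)$,
$$\Big|\int\nu(t_1)\operatorname{Re}\big(\bar b(t_1)\Xi_1\big)\Big|\lesssim\tau\sqrt\delta\,\|\Xi_1\|_{H^3}.$$

*Proof.* Let $\Phi(t,x)$ be a real vector field. Using (17), differentiate the expectation of $-ih(\Phi\cdot\nabla+\frac12\operatorname{div}\Phi)$ in the states $A$ and $a$, and subtract. This operator commutes with $\Lambda$, so we obtain the momentum balance
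$$\begin{aligned}\tfrac d{dt}\int\mu\cdot\Phi={}&\int\mu\cdot(D\Phi-\Phi\cdot\nabla v)-\int|A|^2\,\Phi\cdot\nabla U\\&+h^2\sum_{i,j}\int\operatorname{Re}(\partial_iA\,\partial_j\bar A-\partial_ia\,\partial_j\bar a)\,\partial_i\Phi_j-\tfrac{h^2}4\int\nu\,\Delta\operatorname{div}\Phi.\end{aligned}$$
By (21) and (22), the second line is $O((\delta+h\sqrt\delta)\|\Phi\|_{H^3})$. The force term splits as
$$-\int|A|^2\Phi\cdot\nabla U=-\int|A|^2\Phi\cdot\nabla\Omega-\int q\,\Phi\cdot\nabla Kq+\big\langle Kq,\chi^2\operatorname{div}(|b|^2\Phi)\big\rangle.$$
The first two terms are $O(\delta\|\Phi\|_{H^3})$, by (16) and Lemma 5 respectively. To the third we apply (24).

Let $b_*$ solve $\mathcal Tb_*=0$ with $b_*(0)=a_0$. Transport estimates and (12) give $\|b-b_*\|_{H^s}\le C_sh$. Since $\|\nu\|_{L^1+L^2}\lesssim\sqrt\delta$, replacing $b$ by $b_*$ costs $O(h\sqrt\delta\|\Phi\|_{H^3})$. Adding (23), we find
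$$\begin{aligned}\tfrac d{dt}\int(\nu\Theta+\mu\cdot\Phi)={}&\int\nu\big(D\Theta+\kappa\operatorname{div}(|b_*|^2\Phi)\big)\\&+\int\mu\cdot\big(D\Phi-\Phi\cdot\nabla v+\nabla\Theta\big)+O(\tau\sqrt\delta\,\|\Phi\|_{H^3}).\end{aligned} \tag{25}$$

Choose $\Theta=\operatorname{Re}(\bar b_*\Xi)$, where $(\Xi,\Phi)(t_1)=(\Xi_1,0)$ and
$$D\Xi-\tfrac12\Xi\operatorname{div}v+\kappa(b_*\operatorname{div}\Phi+2\Phi\cdot\nabla b_*)=0,\qquad D\Phi-\Phi\cdot\nabla v+\nabla\operatorname{Re}(\bar b_*\Xi)=0.$$
This linear system is symmetric hyperbolic for the energy $|\Xi|^2+\kappa|\Phi|^2$, even where $b_*$ vanishes. The functions $b_*$ and $\nabla v$ are bounded with all their $x$-derivatives. So $\|\Phi(t)\|_{H^3}\lesssim\|\Xi_1\|_{H^3}$ on $[0,t_1]$.

Since $Db_*=-\frac12b_*\operatorname{div}v$, both integrals on the right of (25) vanish. Integrate over $[0,t_1]$, using $\nu(0)=\mu(0)=0$. Finally replace $b_*(t_1)$ by $b(t_1)$ as before. ∎

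Let $p_N$ be the Fourier truncation of $p$ to $|\xi|\le N$, where $N\ge1$. Then
$$\|p_N\|_{H^3}\lesssim N^3\|w\|,\qquad\|p-p_N\|\lesssim\frac{\sqrt\delta}{hN}.$$
Put $f=\operatorname{Im}(b\bar p_N)=\operatorname{Re}(\bar b\,ip_N)$. By (19), (21), (24) and Lemma 8 with $\Xi_1=ip_N$,
$$\tfrac h2\tfrac d{dt}\|w\|^2=\langle Kq,f\chi^2\rangle+O\Big(\frac\delta{hN}+\delta\Big)\lesssim\tau\sqrt\delta\,N^3\|w\|+\frac\delta{hN}+\delta.$$
Since $w(0)=0$, integration and Young's inequality give
$$\mathsf e^2\lesssim\frac\delta{h^2}\big(\tau^2N^6+N^{-1}+h\big).$$
Taking $N=\tau^{-2/7}$ proves Theorem 2(i). ∎

## 7. Adiabatic data: proof of Theorem 2(ii)

Put $\tilde r=r+\delta u\eta$. The adiabatic data have $u(0)=a_0$ and $\tilde r(0)=0$.

Call $f(t,x,z)$ *admissible* if $Qf=f$ and both $f$ and $Df$ are uniformly bounded in $H^s_x\mathcal Z$ for every $s$. By (12) and (15), the functions $D\eta$, $b\eta$ and $\eta\,\mathcal Tb$ are admissible.

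**Lemma 9.** If $F=uf_1+f_2$ with $f_1,f_2$ admissible, then
$$\Big|\int_0^t\langle\tilde r,\Lambda F\rangle\,dt'\Big|\lesssim\delta^2+\int_0^t\mathcal J\,dt'.$$

*Proof.* By (17), $\mathcal Lr=\delta^{-1}\Lambda\tilde r+Q(\Omega r+AKq)$. With (18) this gives
$$\langle\tilde r,\Lambda F\rangle=ih\delta\tfrac d{dt}\langle r,F\rangle+\delta\langle r,\mathcal LF\rangle-\delta\langle\Omega r+AKq,F\rangle.$$
By (21), $u$, $r$ and $F$ are bounded in $L^2\cap L^4$, and $\|r\|\lesssim\delta$. So the first term integrates to $O(\delta^2)$, and the last is $O(\delta^2+\delta\|q\|)$.

For the middle term, $h\|\nabla u\|\lesssim1$ gives $\mathcal LF=f_1\mathcal Lu+O_{L^2}(1)$. Moreover
$$\mathcal Lu=\int(AKq+\Omega r)\chi\,dz=O_{L^{4/3}}(\|q\|)+O_{L^2}(1).$$
Because $\mathcal Z\subset L^{4/3}_z\cap L^2_z$, the same bounds hold for $f_1\mathcal Lu$ on $\mathbb R^3$. Thus $|\langle r,\mathcal LF\rangle|\lesssim\|q\|+\delta$. Finally $\delta\|q\|\le\delta^2+\mathcal J$. ∎

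### The upper bound

Let $\mathcal E_1=\mathcal E+\delta\int G|b|^2$. Completing the square with (16) gives
$$\mathcal E_1=\tfrac{h^2}2\|\nabla w\|^2+\tfrac12\langle Kq,q\rangle+\delta^{-1}\langle\Lambda\tilde r,\tilde r\rangle-\delta\int G\sigma+\int\Omega|r|^2. \tag{26}$$
By (21) and (22), the last two terms are $O(\delta\|q\|+\delta^2)$. In particular $\mathcal E_1(0)=O(\delta^2)$.

Take $F=uD\eta+\eta\,\mathcal Tb$. By (16) and (20),
$$\mathcal E'=2\operatorname{Re}\langle r,\Lambda F\rangle+O(\mathcal J+\delta^2).$$
Using (22) and $\mathcal Tb=O(h)$, we also have
$$2\operatorname{Re}\langle u\eta,\Lambda F\rangle=\int\big(|u|^2DG+2G\operatorname{Re}(\bar u\,\mathcal Tb)\big)=\tfrac d{dt}\int G|b|^2+O(\|q\|+\delta+h\|w\|).$$
Hence $\mathcal E_1'=2\operatorname{Re}\langle\tilde r,\Lambda F\rangle+O(\mathcal J+\delta^2)$. By Lemma 9, $\mathcal E_1(t)\lesssim\delta^2+\int_0^t\mathcal J$.

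In (19), write
$$\operatorname{Im}\langle b\Lambda\eta,r\rangle=-\operatorname{Im}\langle\tilde r,\Lambda(b\eta)\rangle-\delta\int G\operatorname{Im}(b\bar p).$$
Lemma 9 then gives $h^2\|w(t)\|^2\lesssim\delta^2+\int_0^t\mathcal J$. Combining the two estimates with (26), we get
$$\mathcal J(t)+\delta^{-1}\|\tilde r(t)\|^2\lesssim\delta^2+\int_0^t\mathcal J.$$
By Gronwall's lemma,
$$\mathcal J\lesssim\delta^2,\qquad\|\tilde r\|\lesssim\delta^{3/2}. \tag{27}$$
So $\mathsf d\lesssim\delta$ and $\mathsf e\lesssim\delta/h$. Conservation of mass gives $\mathsf e\lesssim1$.

### The lower bound

By (16), (17) and (18),
$$\begin{aligned}-h\tfrac d{dt}\operatorname{Im}\langle w,a\rangle&=\operatorname{Re}\langle UA,a\rangle\\&=\int\nu\,M|b|^2+\operatorname{Re}\langle r,(2u+b)\Lambda\eta\rangle+O(\|q\|\|w\|+\delta^2).\end{aligned} \tag{28}$$
By (27), $r=-\delta b\eta+O_{L^2}(\delta\mathsf e+\delta^{3/2})$. So the second term on the last line equals
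$$-3\delta\int G|b|^2+O(\delta\mathsf e+\delta^{3/2}).$$
For the first term, apply (23) with $\Theta=M|b|^2$. We have $\|\nu(0)\|_{L^1}\lesssim\delta^2$, and (22) and (27) give $\|\nu\|_{L^1+L^2}+\|\mu\|_{L^1}\lesssim\delta$. Therefore $\int\nu M|b|^2=O(\delta^2+t\delta)$.

By (15), $\frac d{dt}\int G|b|^2=O(1)$. At $t=0$, dominated convergence and (4) give, as $\gamma\to0$,
$$\int G|b|^2=\big\|\Lambda^{-1/2}a_0Q\big(\chi K_\gamma(|a_0|^2\chi^2)\big)\big\|^2\longrightarrow\|a_0\|_{L^6}^6\|\Lambda^{-1/2}\theta\|^2=:2c_0>0.$$
Since $\langle w(0),a(0)\rangle=0$, integrating (28) yields, for small $\gamma$,
$$h\operatorname{Im}\langle w(t),a(t)\rangle\ge\delta t\big[3c_0-C_2(t+\sqrt\delta+\mathsf e)\big].$$

Fix $t_1=\min(T,c_0/(2C_2))$, and let $\delta$ be so small that $C_2\sqrt\delta\le c_0/2$. Either $\mathsf e\ge c_0/C_2$, or the last inequality at $t=t_1$ gives $h\|a_0\|\,\mathsf e\ge c_0t_1\delta$. In both cases $\mathsf e\ge c\min(1,\delta/h)$. This completes the proof of Theorem 2. ∎
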